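\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{que}{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\ov}{\overline}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}
\title{Correction terms of Matsumoto's manifolds for arbitrary pairs of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Matsumoto's manifold $M_n(K_1,K_2)$ is the surgery with framing $(0,n)$ on a Hopf link in which the knots $K_1,K_2$ are tied.
Tange computed its correction term when $K_1$ is the right-handed trefoil or the figure-eight knot.
We determine the correction term for all $K_1$, $K_2$ and $n$.
The knot $K_2$ enters only through integers $a_s(K_2,r)$ which interpolate between $\tau$ and the invariants $V_s$.
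For even $n$ the same is true of $K_1$, and the answer is an explicit recursion. This covers the splice of any two knots in $S^3$.
We extend Tange's obstruction to contractible bounds to large classes of knots $K_1$.
We also exhibit a knot $K$ with $\tau(K)=1$ for which the correction term of $M_0(K,K)$ is positive, opposite in sign to the case of the trefoil.
\end{abstract}
\maketitle

\section{Introduction and computational results.}
\subsection{Matsumoto's manifolds and their correction terms.}
Tie knots $K_1,K_2\subset S^3$ into the two components of the positive Hopf link, and give the components the framings $0$ and $n$.
The surgery is a homology sphere $M_n(K_1,K_2)$, called {\it Matsumoto's manifold} in \cite{Ta} after Y.~Matsumoto's question whether $M_0(T_{2,3},T_{2,3})$ bounds a contractible 4-manifold.
For $n=0$ it is the splice of $K_1$ and $K_2$.
Writing $\ov K$ for the mirror of $K$, we have $-M_n(K_1,K_2)=M_{-n}(\ov K_1,\ov K_2)$, up to string orientations which knot Floer homology ignores.

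A homology sphere with correction term $d<0$ bounds no negative-definite 4-manifold, and one with $d\ne0$ bounds no homology ball \cite{OS1}.
Our starting point is the following part of Tange's computation of $HF^+(M_n(T_{2,3},K))$.
\begin{thm}[\cite{Ta}]\label{tange}
The correction term $d(M_n(T_{2,3},K))$ is $-2$ if $n<2\tau(K)$, and is $0$ otherwise.
\end{thm}
Table~\ref{known} collects related results.
\begin{table}[htbp]
\begin{tabular}{|l|l|}\hline
Akbulut \cite{A}&$M_0(T_{2,3},T_{2,3})$ has no contractible bound.\\\hline
Tange \cite{Ta}&$d(M_n(K_1,K_2))$ for $K_1=T_{2,3}$ and $K_1=4_1$.\\\hline
Karakurt, Lidman, Tweedy \cite{KLT}&Upper and lower bounds for $d$ in terms of $V_0$.\\\hline
Zemke \cite{Z1,Z2}&$CF^-$ of a splice as a tensor product.\\\hline
Li \cite{Li}&$d$ of surgeries on 2-component L-space links.\\\hline
\end{tabular}
\medskip
\caption{Earlier work related to $d(M_n(K_1,K_2))$.}\label{known}
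\end{table}
For Matsumoto's manifolds the two bounds of \cite{KLT} differ by at least $2V_0(K_2)+2V_0(\ov K_2)$.
Zemke's theorem gives a chain complex computing $HF^-(M_n(K_1,K_2))$, but does not evaluate its correction term.
The purpose of this paper is to evaluate it, with no hypothesis on the knots or on $n$.

\subsection{The formula.}
Let $\F=\Z/2\Z$ and $C=CFK^\infty(K)$, with its filtrations $i,j$ \cite{OS2}.
The part $C_k$ of degree $k$ is finite-dimensional, and $C\{R\}$ denotes the subquotient supported in a region $R$.
Both $C\{i\le0\}$ and $C\{j\le0\}$ have homology $\F[U]$ with top degree $0$.
A {\it generator} is a cycle which is non-zero in $H_0(C)\cong\F$.
Thus $V_s(K)$ is the least $m$ such that $C\{i\le m,\ j\le m+s\}$ contains a generator.

For integers $s\ge0$ and $k$, put
$$N_s(k)=H_0(C\{2i\le k<2j-2s-1\}).$$
The natural map $t:N_s(k)\to N_s(k+1)$ is induced by a projection if $k$ is even, and by an inclusion if $k$ is odd.
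It makes $N_s=\bigoplus_kN_s(k)$ a finite-dimensional graded $\F[t]$-module.
A generator supported in $\{i\le0\}$ defines a class $\xi_s\in N_s(0)$.
For $r\ge0$ we define
$$a_s(K,r)=\begin{cases}\min\{k\ge0\mid t^k\xi_s\in t^rN_s\}&s\ge0,\\ r-a_{-s-1}(\ov K,r)&s<0.\end{cases}$$
We will see that $a_s(K,1)$ is $1$ if $s<\tau(K)$ and is $0$ otherwise, and that $a_s(K,r)=V_s(K)+V_{s+1}(K)$ for $s\ge0$ and large $r$.
Truong \cite{Tr} used a similar truncation to interpolate between $\nu$ and $\nu^+$.

Now fix $K_1,K_2,n$, and put
$$\sigma=\left\lfloor\frac{n-1}2\right\rfloor,\quad\sigma'=\left\lfloor\frac n2\right\rfloor,\quad a(r)=a_\sigma(K_2,r),\quad a'(r)=a_{\sigma'}(K_2,r).$$
Let $N$ be the module $N_0$ of $K_1$, and let $N'$ be defined in the same way with $i$ and $j$ exchanged. Consider the submodules
$$N[a]=\sum_{r\ge0}t^{a(r)}\ker(t^r)\subset N,\qquad N'[a']=\sum_{r\ge0}t^{a'(r)}\ker(t^r)\subset N'.$$
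A generator $z$ supported in $\{\min(i,j)\le m\}$ projects to cycles in the two {\it arms} $\{i\le m<j\}$ and $\{j\le m<i\}$.
These give classes $[z]\in N(2m)$ and $[z]'\in N'(2m)$.
\begin{thm}\label{main}
Let $K_1,K_2$ be any knots and $n,m$ any integers.
Then $d(M_n(K_1,K_2))\ge-2m$ if and only if $CFK^\infty(K_1)$ has a generator $z$ supported in $\{\min(i,j)\le m\}$ such that
$$[z]\in N[a]\quad\text{and}\quad[z]'\in N'[a'].$$
\end{thm}
Since $d$ is an even integer, this determines it.
For even $n=2s$ the answer is purely numerical. Put
$$l_r=\left\lceil\frac{a_0(K_1,r)+a_s(K_2,r)-r}2\right\rceil,\qquad u_r=\left\lfloor\frac{a_{-1}(K_1,r)+a_{s-1}(K_2,r)-r}2\right\rfloor.$$
Starting from $m_0=0$, define
$$m_r=\begin{cases}\text{the point of $[l_r,u_r]$ nearest to $m_{r-1}$}&\text{if }l_r\le u_r,\\
l_r&\text{if $l_r>u_r$ and $a_{-1}(K_1,r)$ is odd},\\
u_r&\text{if $l_r>u_r$ and $a_{-1}(K_1,r)$ is even}.\end{cases}$$
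\begin{thm}\label{even}
For any knots $K_1,K_2$ and any integer $s$, the sequence $m_r$ is eventually constant, and
$$d(M_{2s}(K_1,K_2))=-2\lim_{r\to\infty}m_r.$$
\end{thm}

\subsection{Examples and contractible bounds.}
We say that $K$ is {\it of staircase type} if $CFK^\infty(K)$ is the direct sum of an acyclic complex and the complex of a positive L-space knot or of the unknot.
Positive torus knots are examples \cite{OS3}, and so are alternating knots with $\tau\ge0$ \cite{P}.
\begin{cor}\label{stair}
Let $K_1$ be of staircase type and put $\ell=V_0(K_1)+V_1(K_1)$. For any $K_2$ and $n$,
$$d(M_n(K_1,K_2))=-2\left\lceil\tfrac12\,a_{\lfloor n/2\rfloor}(K_2,\ell)\right\rceil.$$
In particular, if $\tau(K_1)>0$ and $n<2\tau(K_2)$, then $M_n(K_1,K_2)$ bounds no negative-definite 4-manifold, and so no contractible one.
\end{cor}
Theorem~\ref{tange} is the case $\ell=1$. The formula takes the following form for familiar pairs, where $x_+=\max\{x,0\}$.
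\begin{cor}\label{explicit}
Put $s=\lfloor n/2\rfloor$.
\begin{enumerate}
\item If $K_1$ and $K_2$ are both of staircase type, then
$$d(M_n(K_1,K_2))=\begin{cases}-2\min\{V_0(K_1),V_s(K_2)\}&n\ge0,\\-2V_0(K_1)&n<0.\end{cases}$$
\item If $K_1,K_2$ are alternating, $\tau_k=\tau(K_k)$ and $\tau_1\ge0$, then $d(M_n(K_1,K_2))=-2\lceil b/2\rceil$, where
$$b=\begin{cases}\min\{\tau_1,(\tau_2-s)_+\}&n\ge0,\\(\tau_1-(s+1-\tau_2)_+)_+&n<0.\end{cases}$$
\end{enumerate}
\end{cor}
The first part may overlap with \cite{Li} when both knots are L-space knots.
\begin{cor}\label{positive}
If $V_0(\ov K_1)=0$, then $d(M_{2s}(K_1,K_2))=-2\max_{r\ge0}l_r$.
If moreover $\tau(K_1)>0$, then $M_n(K_1,K_2)$ bounds no negative-definite 4-manifold for any $n\le2\tau(K_2)-2$.
\end{cor}
One might expect that $\tau(K_1)>0$ and $n<2\tau(K_2)$ always force $d<0$. This is false.
\begin{thm}\label{example}
The knot $K=T_{5,6}\#\ov{T_{2,19}}$ has $\tau(K)=1$, while $d(M_0(K,K))\ge2$.
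\end{thm}
Our results concern the correction term only. We do not give a closed formula for $HF_{\rm red}$, as Tange does for the trefoil. The following questions are also left open.
\begin{que}
For odd $n$, is $d(M_n(K_1,K_2))$ determined by the integers $a_s(K_1,r)$ and $a_s(K_2,r)$ alone?
\end{que}
\begin{que}
Can $M_n(K_1,K_2)$ bound a homology ball when $\tau(K_1)>0$ and $n<2\tau(K_2)$?
\end{que}

\section{The invariants $a_s(K,r)$.}
A chain map is {\it skew-filtered} if it sends $C\{i\le p,\ j\le q\}$ into $C\{i\le q,\ j\le p\}$ for all $p,q$.
\begin{lem}\label{model}
Let $L$ be a large integer. Within its filtered homotopy type, $C=CFK^\infty(K)$ can be chosen to carry the following.
\begin{enumerate}
\item Cocycles $v,h:C_0\to\F$ which equal $1$ on generators, and which vanish on $C\{i<0\}$ and on $C\{j<0\}$ respectively.
\item A chain $\alpha\in C_0$ at $(i,j)=(0,-L)$ with $v(\alpha)=1$ and $h(\alpha)=0$.
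\item A skew-filtered $U$-equivariant chain map $\iota:C\to C$ of degree $0$ with $v\iota=h$ and $h\iota=v$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with any model. The map $H_0(C)\to H_0(C\{i\ge0\})$ is an isomorphism. Hence $v$ exists, and it is unique up to adding $\omega\partial$ with $\omega:C_{-1}\to\F$ vanishing on $C\{i<0\}$. The same holds for $h$ and $j$.
Let $\iota_0$ be a skew-filtered homotopy equivalence of $C$ \cite{OS2}.
By uniqueness, $v\iota_0+h=\omega\partial$ and $h\iota_0+v=\omega'\partial$, where $\omega$ vanishes on $C\{j<0\}$ and $\omega'$ on $C\{i<0\}$.

Take $L$ so that $C_{-1}$ is supported in $\{i,j\ge-L\}$.
Add a contractible summand $\alpha\to\partial\alpha$ at $(0,-L)$ and another one $\beta\to\partial\beta$ at $(-L,0)$, with $\alpha,\beta$ of degree $0$.
Set $(v,h)(\alpha)=(1,0)$ and $(v,h)(\beta)=(0,1)$, let $\iota_0$ exchange the two summands, and extend $\omega,\omega'$ by zero.
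Let $J$ be the $U$-equivariant map which is zero in even degrees and is $J(c)=\omega(c)\alpha+\omega'(c)\beta$ on $C_{-1}$.
It is skew-filtered, and $\iota=\iota_0+\partial J+J\partial$ satisfies (3).
\end{proof}
From now on we use such models, with $L>|s|$ for the finitely many $s$ under consideration.
We extend $v,h$ to $U$-equivariant chain maps $C\to\F[U,U^{-1}]$.
For $s\in\Z$ put
$$f_s=\max\{2i,\ 2j-2s-1\},$$
and let $f'_s$ be the same function with $i,j$ exchanged.
The value of $f_s$ on a chain is its maximum on the support, and $f_s(0)=-\infty$.
Then $N_s(k)=H_0(C\{2i\le k\}/C\{f_s\le k\})$.
With the notation $\langle k\rangle=2\lfloor k/2\rfloor$ we have
\begin{equation}\label{round}
f_s\le2\max\{i,j-s\}=\langle f_{s-1}\rangle,\qquad f_{-1}=f_0'+1.
\end{equation}
Recall also that $CFK^\infty(\ov K)$ is the dual of $C$, with $i$, $j$ and the degree negated \cite{OS2}.
\begin{lem}\label{chain}
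For $s\in\Z$ and $r\ge0$, the integer $a_s(K,r)$ is the least $k$ for which there is a chain $g\in C_0$ with
$$v(g)=1,\qquad f_s(g)\le k,\qquad f_s(\partial g)\le k-r,\qquad\text{and }h(g)=0\text{ if }s<0.$$
\end{lem}
\begin{proof}
The existence of $g$ forces $k\ge0$, and $g=\alpha$ works for $k\ge r$. Clearly $0\le a_s(K,r)\le r$.
So we fix $0\le k<r$ and show that $g$ exists if and only if $a_s(K,r)\le k$.

{\bf The case of $s\ge0$.}
The condition $t^k\xi_s\in t^rN_s$ says that there are a chain $y\in C\{2i\le k-r\}$ of degree $0$ with $f_s(\partial y)\le k-r$, and a generator $z$ with $f_s(z+y)\le k$.
Any such $y$ has $v(y)=0$, so we may take $g=z+y$.
Conversely, suppose that $g$ is given. Since $H_{-1}(C\{2i\le k-r\})=0$, this subcomplex contains a chain $y$ with $\partial y=\partial g$. Then $z=g+y$ is a generator.

{\bf The case of $s<0$.}
Put $\widetilde N(p)=H_0(C\{2j-2s-1\le p<2i\})$. Its dual is the group $N_{-s-1}(-p-1)$ of $\ov K$.
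For $p<0$ the functional $v$ on $\widetilde N(p)$ corresponds to $t^{-p-1}\xi_{-s-1}$.
The inequality $a_s(K,r)\le k$ means that $t^{r-k-1}\xi_{-s-1}$ is not divisible by $t^r$.
Dually, $v$ is non-zero on the kernel of $\widetilde N(k-r)\to\widetilde N(k)$.
This says that there are a chain $y\in C\{2j-2s-1\le k-r\}$ with $v(y)=1$ and $f_s(\partial y)\le k-r$, and a boundary $b$ with $f_s(y+b)\le k$.
That subcomplex lies in $\{j<0\}$, so $h(y)=0$ and we may take $g=y+b$.
Conversely, given $g$, choose $y$ in that subcomplex with $\partial y=\partial g$.
The cycle $b=g+y$ has $h(b)=0$. Hence it is a boundary, and $v(y)=v(g)=1$.
\end{proof}
\begin{lem}\label{basic}
The integers $a_s(r)=a_s(K,r)$ have the following properties.
\begin{enumerate}
\item Both $a_s(r)$ and $r-a_s(r)$ are non-negative and non-decreasing in $r$.
\item $a_s(1)=1$ if and only if $s<\tau(K)$.
\item If $s\ge0$, then $\xi_s$ has order $V_s+V_{s+1}$ with respect to $t$. Hence $a_s(r)\le V_s+V_{s+1}$, with equality for large $r$.
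\item $a_s(r)\le a_{s-1}(r)$. If $r$ is even, then $a_s(r)\le\langle a_{s-1}(r)\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\tau(\ov K)=-\tau(K)$, it suffices to prove (1) and (2) for $s\ge0$.
Part (1) is immediate from the definition.
For (2), use the exact sequence
$$N_s(-1)\overset t\to N_s(0)\to H_0(C\{i=0,\ j>s\}).$$
The image of $\xi_s$ on the right vanishes exactly when $\tau(K)\le s$.
For (3), $t^k\xi_s=0$ if and only if $C\{f_s\le k\}$ contains a generator, that is, $k\ge\min\{2V_s,2V_{s+1}+1\}$.
This minimum is $V_s+V_{s+1}$ because $V_s-V_{s+1}\in\{0,1\}$.
Part (4) follows from Lemma~\ref{chain} and (\ref{round}).
\end{proof}

\section{The surgery complex of $M_n(K_1,K_2)$.}
\subsection{A model on the square grid.}
Let $C^k=CFK^\infty(K_k)$, with filtrations $i_k,j_k$, and form $C^1\otimes C^2$ over $\F[U,U^{-1}]$. Put
$$G(p,q)=pq+\frac{nq(q-1)}2.$$
Let $R_{p,q}(m)$ be the region defined by
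\begin{align*}
i_1+j_2&\le m+G(p,q+1),&j_1+j_2&\le m+G(p+1,q+1),\\
i_1+i_2&\le m+G(p,q),&j_1+i_2&\le m+G(p+1,q).
\end{align*}
Divide the plane into unit squares, and let $S_{p,q}$ be the square with lower left corner $(p,q)$. We attach a complex to each cell:
\begin{itemize}
\item to $S_{p,q}$, the complex $(C^1\otimes C^2)\{R_{p,q}(0)\}$ with degrees raised by $1$;
\item to the edge from $(p,q)$ to $(p+1,q)$, the complex $C^1\{i\le G(p,q),\ j\le G(p+1,q)\}$;
\item to the edge from $(p,q)$ to $(p,q+1)$, the complex $C^2\{i\le G(p,q),\ j\le G(p,q+1)\}$;
\item to the vertex $(p,q)$, the module $U^{-G(p,q)}\F[U]$ with degrees lowered by $1$.
\end{itemize}
Let $X$ be their direct product, taken in each degree.
Its differential $D$ is the sum of the internal differentials and the following maps.
A square maps to its left, right, bottom and top sides by $v\otimes1$, $h\otimes1$, $1\otimes v$ and $1\otimes h$.
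An edge maps to its initial vertex by $v$ and to its terminal vertex by $h$.
\begin{prop}\label{grid}
The correction term $d(M_n(K_1,K_2))$ is the largest degree of a class in $H_*(X)$ which is not $U$-torsion.
\end{prop}
This is a simplified form of Zemke's tensor product. The shape of $X$ is that of N\'emethi's lattice homology \cite{N}, and diagonal maps are discarded in a similar way by Liu \cite{Liu} for L-space links.
\begin{proof}
We first state what we use from \cite{MO,Z1,Z2}.
The full link Floer complex $\HH$ of the positive Hopf link is free over $\F[W_1,Z_1,W_2,Z_2]$. It has even generators $x,x'$ and odd generators $y,y'$, with
$$\partial y=W_1x+Z_2x',\qquad\partial y'=W_2x+Z_1x'.$$
Here $x$ has Maslov grading $0$ and Alexander grading $(\frac12,\frac12)$, and $x'$ has gradings $-2$ and $(-\frac12,-\frac12)$. Put $U_k=W_kZ_k$.

The surgery complex of the Hopf link is a square of complexes $\HH_\varepsilon$, $\varepsilon\in\{0,1\}^2$, where $\HH_\varepsilon$ is $\HH$ with $Z_k$ inverted if $\varepsilon_k=1$.
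Its maps $\Phi^{\vec M}$ are indexed by the non-empty oriented sublinks $\vec M$.
The map $\Phi^{\vec M}$ extends to the localization in which $Z_k$ is inverted for each positively oriented component of $\vec M$, and $W_k$ for each negatively oriented one.
For one-component $\vec M$ this extension is a homotopy equivalence which preserves the parity of the Maslov grading.
For two-component $\vec M$ we get the diagonal maps, which reverse the parity.
A negatively oriented component shifts the Alexander grading by the corresponding row of the linking matrix $\Lambda=\left(\begin{smallmatrix}0&1\\1&n\end{smallmatrix}\right)$.

By \cite[Theorems 1.4 and 1.6]{Z1}, the $U$-completed complex $CF^-(M_n(K_1,K_2))$ is obtained as follows.
Tensor this square over $\F[W_k,Z_k]$ with the knot Floer complex of $K_k$, for $k=1,2$. At the corners with $\varepsilon_k=1$ the latter is replaced by a complex of rank one.
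Tensor $\Phi^{\vec M}$ in the $k$-th factor with $v$, $h$ or the identity, according as the $k$-th component is positive in $\vec M$, negative in $\vec M$, or absent.
Then take the completed product over the Alexander gradings $(s_1,s_2)$.
The variable $U$ acts as one of the $U_k$, say $U_2$.
Normalize $HF^-(S^3)$ to have top degree $0$.
By \cite[Section 10]{Z2}, the absolute grading is the Maslov grading plus
\begin{equation}\label{shift}
\tfrac14(c^T\Lambda^{-1}c-4)+2-\varepsilon_1-\varepsilon_2,\qquad c=(2s_1-1,\ 2s_2-n-1).
\end{equation}

Now we simplify. The differential of $\HH$ is injective on the odd part, so the quotient map $\pi:\HH_\varepsilon\to P_\varepsilon=H_*(\HH_\varepsilon)$, taken to be zero on the odd part, is a quasi-isomorphism.
In each Alexander grading $P_\varepsilon$ is a copy of $\F[U]$. For $P_{00}$ its top degree is
\begin{equation}\label{hopf}
-2\max\{0,\ \tfrac12-s_1,\ \tfrac12-s_2,\ -s_1-s_2\}.
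\end{equation}
The one-component maps commute with $\pi$. They induce non-zero maps on the $P_\varepsilon$, which are therefore determined by the gradings.

Replace $\HH_\varepsilon$ by $P_\varepsilon$ for $\varepsilon\ne00$.
A diagonal map becomes a map $\psi:\HH'\to P_{11}$ which vanishes on the even part, where $\HH'$ is the corresponding localization of $\HH$.
In each Alexander grading, $\partial:\HH'_{\rm odd}\to\HH'_{\rm even}$ is injective and its cokernel is free over $\F[U_2]$.
Thus $\psi=\kappa\partial$ for a homogeneous $\F[U_2]$-linear map $\kappa$.
The composite of $\kappa$ with the maps $v$ or $h$ on the two knot factors is a null-homotopy of the corresponding diagonal map of the tensor product.
A change of basis therefore removes all diagonal maps and alters nothing else.
After this we can replace $\HH_{00}$ by $P_{00}$.
These replacements are quasi-isomorphisms, because the knot complexes are free.

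Finally write $(s_1,s_2)=(q+\frac12,\ p+nq+\frac12)$. The rows of $\Lambda$ act by $p\mapsto p+1$ and $q\mapsto q+1$, and $c^T\Lambda^{-1}c=8G(p,q)$.
By (\ref{hopf}), the corner $00$ in this Alexander grading is the subcomplex of $C^1\otimes C^2$ given by
$$i_1+i_2\le0,\quad j_1+i_2\le q,\quad i_1+j_2\le p+nq,\quad j_1+j_2\le p+nq+q+1.$$
Multiplication by $U^{-G(p,q)}$ carries it to the complex of $S_{p,q}$.
In the same way it carries the corners $10$, $01$ and $11$ to the complexes of the left side, the bottom side and the lower left vertex of $S_{p,q}$.
The degrees agree with (\ref{shift}), so we have obtained the $U$-completion of $X$.
\end{proof}

\subsection{Construction of cycles.}
Fix an integer $m$, and let $\Omega_{p,q}$ be the space of $w\in C^1_0\otimes C^2_0$ such that $\partial w$ is supported in $R_{p,q}(m)$.
Note that $\sigma+\sigma'=n-1$ and $\sigma\le\sigma'\le\sigma+1$. Directly from the definitions,
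\begin{equation}\label{rows}
R_{s,0}(m)=\{f_0+f_s\le2m\},\qquad R_{n-1-s,-1}(m)=\{f'_0+f'_s\le2m\},
\end{equation}
where the first function is evaluated on $C^1$ and the second on $C^2$.

The next proposition reduces the infinite complex $X$ to two adjacent squares.
The idea of spreading a chain over a surgery complex by means of $\iota$ is familiar for knots from involutive Floer homology \cite{HHSZ}.
\begin{prop}\label{cycle}
Suppose that $w\in\Omega_{\sigma,0}$ and $\ov w\in\Omega_{\sigma,-1}$ satisfy the following.
\begin{enumerate}
\item $(v\otimes1)w=0$ and $(h\otimes1)\ov w=0$.
\item $(1\otimes h)w=0$ if $\sigma<0$, and $(1\otimes v)\ov w=0$ if $\sigma'<0$.
\item $z=(1\otimes v)w+(1\otimes h)\ov w$ is a generator of $C^1$.
\end{enumerate}
Then $d(M_n(K_1,K_2))\ge-2m$.
\end{prop}
\begin{proof}
Put $\iota_1=\iota\otimes1$ and $\iota_2=1\otimes\iota$. The identities
$$G(p+1,q)-G(p,q)=q,\quad G(p,q+1)-G(p,q)=p+nq,\quad G(n-p,-q)=G(p,q)$$
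give the following inclusions.
\begin{itemize}
\item[(a)] $\iota_1\Omega_{p,q}\subset\Omega_{p+1,q}$ if $q\ge0$, and $\iota_1\Omega_{p,q}\subset\Omega_{p-1,q}$ if $q\le-1$.
\item[(b)] Let $n\ge0$. Then $\iota_2\Omega_{p,q}\subset\Omega_{p,q+1}$ if $p,q\ge0$, and $\iota_2\Omega_{p,q}\subset\Omega_{p,q-1}$ if $p\le n-1$ and $q\le-1$.
\item[(c)] $\iota_1\iota_2\Omega_{p,q}\subset\Omega_{n-1-p,-1-q}$.
\item[(d)] $\Omega_{p,0}\subset\Omega_{p+1,0}$ and $\Omega_{p,-1}\subset\Omega_{p-1,-1}$.
\end{itemize}
For $k,l\ge0$ we place four families of chains on the squares:
$$\begin{array}{llll}
\iota_1^k\iota_2^l(w)&\text{on }S_{\sigma+k,\,l},&\qquad\iota_1^k\iota_2^l(\iota_1\iota_2w)&\text{on }S_{\sigma-1-k,\,-1-l},\\[2pt]
\iota_1^k\iota_2^l(\ov w)&\text{on }S_{\sigma-k,\,-1-l},&\qquad\iota_1^k\iota_2^l(\iota_1\iota_2\ov w)&\text{on }S_{\sigma+1+k,\,l}.
\end{array}$$
In the two families made from $w$ we use only $l=0$ if $\sigma<0$. In the two families made from $\ov w$ we use only $l=0$ if $\sigma'<0$.
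If $\sigma\ge0$, then $n\ge0$ and $\sigma-1\le n-1$. If $\sigma'\ge0$, then $n\ge0$ and $-1\le\sigma\le n-1$.
So (a)--(d) show that every chain placed on $S_{p,q}$ belongs to $\Omega_{p,q}$.
Let $w_S$ be the sum of the chains placed on the square $S$.

We compute the images of the $w_S$ on the edges.
Within each family, the images from two adjacent squares cancel on their common side, because $v\iota=h$ and $h\iota=v$.
The images on the vertical boundary of the family vanish by (1).
If the family is a single row, the images on its side facing away from the line $q=0$ vanish by (2).
Only the edges $E_p$ from $(p,0)$ to $(p+1,0)$ remain.
For every $p$, the edge $E_p$ receives $\iota^{|p-\sigma|}(1\otimes v)w$ from one family and $\iota^{|p-\sigma|}(1\otimes h)\ov w$ from another.
The total is $\iota^{|p-\sigma|}z$, which is a cycle.
Therefore the element
$$\zeta=(U^m\partial w_S)_S\in X,$$
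with zero components on the edges and vertices, is a cycle of degree $-2m$.

Suppose that $U^k\zeta=D\eta$ with $\eta$ homogeneous.
For each square $S$, the chain $\eta_S+U^{m+k}w_S$ is a cycle of $C^1\otimes C^2$. Let $c_S\in\F$ be its homology class.
Consider the path of adjacent squares
$$\dots,\ S_{\sigma-1,0},\ S_{\sigma,0},\ S_{\sigma,-1},\ S_{\sigma+1,-1},\ \dots.$$
The component of $D\eta$ on an edge $E$ is zero, so the images of the $\eta_S$ on $E$ add up to the boundary $\partial\eta_E$.
The maps from a square to its sides are isomorphisms on homology after inverting $U$.
Hence $c_S$ does not change along the path, except that it changes by $1$ across $E_\sigma$, by (3).
Far out in either direction we have $w_S=0$.
We also have $\eta_S=0$ there, since $G(p,1)\to-\infty$ as $p\to-\infty$ and $G(p,-1)\to-\infty$ as $p\to+\infty$, so that the complex of $S$ is zero in the degree of $\eta$.
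Thus $c_S=0$ at both ends, which is a contradiction.
So $[\zeta]$ is not torsion, and Proposition~\ref{grid} applies.
\end{proof}

\section{The correction term of $M_n(K_1,K_2)$.}
\pf{Theorem~\ref{main}}
{\bf The condition is sufficient.}
Let $z$ be as in the theorem. Write $[z]=\sum_{r\ge1}t^{a(r)}[y_r]$, a finite sum in which $[y_r]\in N(2m-a(r))$ is killed by $t^r$.
Here $y_r$ is a chain supported in $\{2i\le2m-a(r)\}$ with $f_0(\partial y_r)\le2m-a(r)$.
If $v(y_r)=1$, then $2m-a(r)\ge0$, and adding $\alpha$ to $y_r$ does not change its class. So we may assume that $v(y_r)=0$.
Since $t^r[y_r]=0$, we can add a boundary to $y_r$ to get a chain $e_r$ with
\begin{equation}\label{er}
v(e_r)=0,\qquad f_0(e_r)\le2m-a(r)+r,\qquad f_0(\partial e_r)\le2m-a(r).
\end{equation}
In the same way $[z]'$ gives chains $e_r'$ satisfying (\ref{er}) with $h,f_0',a'$ in place of $v,f_0,a$.

By construction, $z+\sum_{r\ge1}(e_r+e_r')$ is the sum of a boundary and a chain $c$ supported in $\{i,j\le m\}$.
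If $v(c)=0$, put $e_0=c$ and $e_0'=0$.
If $v(c)=1$, then $m\ge0$, and we put $e_0=c+\alpha$ and $e_0'=\alpha$.
Now (\ref{er}) and its analogue hold for all $r\ge0$, and $\sum_{r\ge0}(e_r+e_r')$ is a generator.

Let $g_r,g_r'\in C^2_0$ be the chains given by Lemma~\ref{chain} for $a_\sigma(K_2,r)$ and $a_{\sigma'}(K_2,r)$. Put
$$w=\sum_{r\ge0}e_r\otimes g_r,\qquad\ov w=\sum_{r\ge0}e_r'\otimes\iota g_r'.$$
By (\ref{rows}) and (\ref{er}) we have $w\in\Omega_{\sigma,0}$ and $\ov w\in\Omega_{\sigma,-1}$.
The three hypotheses of Proposition~\ref{cycle} hold, so $d(M_n(K_1,K_2))\ge-2m$.

{\bf The condition is necessary.}
Suppose that it fails.
Let $Y\subset C_0^1$ be the space of chains supported in $\{\min(i,j)\le m\}$ whose projections to the two arms are cycles with classes in $N[a]$ and $N'[a']$.
Then $Y$ contains no generator, and so neither does $Y+\partial C^1_1$.
Hence there is a functional $\theta$ on $C_0^1$ which vanishes on $Y+\partial C_1^1$ and equals $1$ on generators.

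We regard $\theta$ as a generator of $CFK^\infty(\ov K_1)$.
Since $Y$ contains all chains supported in $\{i,j\le m\}$, this generator is supported in $\{\min(i,j)\le-m-1\}$.
Let $\ov N,\ov N'$ be the modules of $\ov K_1$. We have
$$\ov N'(-k-2)=N(k)^*,\qquad\ov N(-k-2)=N'(k)^*,$$
and the actions of $t$ are dual to each other.
By the choice of $\theta$, the class $[\theta]'$ annihilates $N[a]$ and the class $[\theta]$ annihilates $N'[a']$.

Decompose $N$ into graded cyclic modules. By Lemma~\ref{basic}(1), $N[a]$ is the direct sum of the submodules $t^{a(r)}\F[t]/t^r$ of the summands $\F[t]/t^r$.
Its annihilator is therefore $\ov N'[r-a]$, where $r-a$ denotes the function $r\mapsto r-a(r)$. Likewise the annihilator of $N'[a']$ is $\ov N[r-a']$.
Finally
$$r-a(r)=a_{\lfloor-n/2\rfloor}(\ov K_2,r),\qquad r-a'(r)=a_{\lfloor(-n-1)/2\rfloor}(\ov K_2,r).$$
So $\theta$ satisfies the condition of the theorem for $\ov K_1,\ov K_2,-n$ and $-m-1$.
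By the first part, $d(-M_n(K_1,K_2))\ge2m+2$. Thus $d(M_n(K_1,K_2))<-2m$.
\qed

\pf{Theorem~\ref{even}}
Here $\sigma=s-1$ and $\sigma'=s$.
We first note a consequence of Lemma~\ref{basic}(4):
\begin{equation}\label{tie}
l_r>u_r\ \Longrightarrow\ l_r=u_r+1,\quad a_0(K_1,r)=a_{-1}(K_1,r),\quad\text{and $r$ is odd.}
\end{equation}
Indeed, the numerator of $l_r$ is at most that of $u_r$. So $l_r>u_r$ forces them to be equal term by term, and odd. If $r$ were even, all three terms would be even.

For large $r$, both $a_0(K_1,r)$ and $r-a_{-1}(K_1,r)$ are constant.
Then $l_r\le u_r$ by (\ref{tie}), while $l_r$ is non-increasing and $u_r$ is non-decreasing by Lemma~\ref{basic}(1).
So $m_r$ is eventually equal to a constant $m_\infty$.

Passing to $\ov K_1,\ov K_2,-n$ replaces $(l_r,u_r)$ by $(-u_r,-l_r)$.
When $l_r>u_r$ it also changes the parity of $a_{-1}(K_1,r)$, by (\ref{tie}).
Hence it replaces $m_r$ by $-m_r$, and it suffices to prove that $d(M_{2s}(K_1,K_2))\ge-2m_\infty$.

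Fix an integer $m$. A {\it state} consists of integers $k_1,k_2$, chains $e_0,e\in C_0^1$ and $g\in C_0^2$, and elements $w\in\Omega_{s-1,0}$ and $w'\in\Omega_{s,0}$, such that:
\begin{itemize}
\item $v(e)=1$, $f_0(e)\le k_1$ and $f_0(\partial e)\le2m-k_2$;
\item $v(g)=1$, $f_s(g)\le k_2$ and $f_s(\partial g)\le2m-k_1$;
\item $(v\otimes1)w=(v\otimes1)w'=0$, $(1\otimes v)w=\iota e_0$ and $(1\otimes v)w'=e_0+e$;
\item $(1\otimes h)w=0$ if $s\le0$, while $(1\otimes h)w'=0$ and $h(g)=0$ if $s<0$.
\end{itemize}
Its {\it level} is $k_1+k_2-2m$. Note that $e\otimes g\in\Omega_{s,0}$ by (\ref{rows}).

{\bf Step 1.} {\it If $u_r\le m$, there is a state of level at least $r-1$. If moreover $a_{-1}(K_1,r)$ is even, there is one of level at least $r$.}

Put $A=a_{-1}(K_1,r)$ and $B=a_{s-1}(K_2,r)$, so that $A+B-r\le2m+1$.
Let $e$ and $g$ be the chains given by Lemma~\ref{chain} for these two numbers. In particular $h(e)=0$.
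By (\ref{round}) we have $f_0(\iota e)\le A-1$ and $f_0(\partial\iota e)\le A-1-r$, so $w=\iota e\otimes g$ lies in $\Omega_{s-1,0}$. Put
$$e_0=e,\qquad w'=0,\qquad k_1=2m-\langle B-r\rangle,\qquad k_2=2m-\langle A-r\rangle.$$
The even numbers $\langle A\rangle+\langle B-r\rangle$ and $\langle A-r\rangle+\langle B\rangle$ are at most $2m$. So $\langle A\rangle\le k_1$ and $\langle B\rangle\le k_2$, and (\ref{round}) shows that we have a state.
Its level is $k_1-\langle A-r\rangle\ge\langle A\rangle-(A-r)$, as required.

{\bf Step 2.} {\it If $l_r\le m$ and there is a state of level $r-1$, then there is one of level $r$.}

We have $a_0(K_1,r)+a_s(K_2,r)\le2m+r=k_1+k_2+1$. So $a_0(K_1,r)\le k_1$ or $a_s(K_2,r)\le k_2$.
In the first case Lemma~\ref{chain} gives $\hat e$ with $v(\hat e)=1$, $f_0(\hat e)\le k_1$ and $f_0(\partial\hat e)\le k_1-r=2m-k_2-1$.
We replace $k_2$, $e$ and $w'$ by $k_2+1$, $\hat e$ and $w'+(e+\hat e)\otimes g$.
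In the second case it gives $\hat g$ with $f_s(\hat g)\le k_2$ and $f_s(\partial\hat g)\le2m-k_1-1$. We replace $k_1$ and $g$ by $k_1+1$ and $\hat g$.

{\bf Step 3.} {\it If $m\ge m_r$, there is a state of level at least $r$.}

We use induction on $r$. Step~1 settles the case $r=0$, and also the case where $l_r>u_r$ and $a_{-1}(K_1,r)$ is even.
In the other cases $m\ge l_r$ and $m\ge\min\{m_{r-1},u_r\}$.
By induction or by Step~1 there is a state of level at least $r-1$. If its level is exactly $r-1$, apply Step~2.

Now take $m=m_\infty$. There are states of arbitrarily large level.
Since $C^1_{-1}$ and $C^2_{-1}$ are finite-dimensional, one of them has $\partial e=0$ or $\partial g=0$.
If $\partial g=0$, choose a generator $z$ of $C^1$. Then $z\otimes g\in\Omega_{s,0}$, and we replace $e$ and $w'$ by $z$ and $w'+(e+z)\otimes g$. The last two conditions on a state are preserved.
So in either case $e$ is a generator.
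Then $w$ and $\ov w=\iota_1\iota_2w'\in\Omega_{s-1,-1}$ satisfy Proposition~\ref{cycle}, because
$$(1\otimes v)w+(1\otimes h)\ov w=\iota e_0+\iota(e_0+e)=\iota e.$$
This proves $d(M_{2s}(K_1,K_2))\ge-2m_\infty$.
\qed

\section{Computations.}
\pf{Corollary~\ref{stair}}
An acyclic summand affects neither the integers $a_s$ nor the condition of Theorem~\ref{main}. So let $C^1$ be a staircase \cite{OS3}.
Then $C^1_0$ has a basis of generators, the {\it corners}. They lie in $\{i,j\ge0\}$, and there is one on each axis. The differential is injective in odd degrees.
Hence every subcomplex has $H_{-1}=0$, and $N_s(k)$ is a quotient of $H_0(C^1\{2i\le k\})$. By Lemma~\ref{basic}(3),
\begin{equation}\label{cyclic}
N_s=\F[t]\,\xi_s\cong\F[t]/t^{V_s+V_{s+1}}\qquad(s\ge0).
\end{equation}
Thus $N[a]=t^{a(\ell)}N$, and likewise $N'[a']=t^{a'(\ell)}N'$. Note that $0\le a'(\ell)\le a(\ell)\le\ell\le2V_0(K_1)$.

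We claim that the condition of Theorem~\ref{main} is equivalent to $2m\ge a'(\ell)$.
Both fail if $m<0$, and both hold if $m\ge V_0(K_1)$.
Let $0\le m<V_0(K_1)$, so that $2m<\ell$ and no corner lies in $\{i,j\le m\}$.
A generator is a sum of an odd number of corners. So exactly one of $[z],[z]'$ is non-zero, and it is $t^{2m}$ times the generator of its cyclic module.
Both possibilities occur, by the corners on the axes. This proves the claim and the formula.

If $\tau(K_1)>0$, then $\ell\ge1$. If also $n<2\tau(K_2)$, then $a'(\ell)\ge a'(1)=1$ by Lemma~\ref{basic}. So $d<0$.
\qed

\pf{Corollary~\ref{explicit}}
Let $K$ be of staircase type and $s\ge0$. By (\ref{cyclic}), $a_s(K,r)=\min\{r,V_s(K)+V_{s+1}(K)\}$.
Since $V_0(\ov K)=0$, we also have $a_s(\ov K,r)=0$, and so $a_{-s-1}(K,r)=r$.
Now (1) follows from Corollary~\ref{stair} and $\lceil(V_s+V_{s+1})/2\rceil=V_s$.
For an alternating knot the staircase is that of $T_{2,2|\tau|+1}$ or its mirror \cite{P}. Hence $V_s+V_{s+1}=(\tau-s)_+$ and $a_s(K,r)=\min\{r,(\tau-s)_+\}$ for $s\ge0$. This gives (2).
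\qed

\pf{Corollary~\ref{positive}}
The hypothesis gives $a_{-1}(K_1,r)=r$. So $u_r=\lfloor a_{s-1}(K_2,r)/2\rfloor$ is non-decreasing.
Let $r'$ be the even one of $r,r+1$. By Lemma~\ref{basic},
$$l_r\le\lceil a_s(K_2,r')/2\rceil\le u_{r'}\le u_{r+1}.$$
Moreover, if $l_r>u_r$, then $a_{-1}(K_1,r)=r$ is odd by (\ref{tie}), and $m_r=l_r$.
By induction $m_r=\max\{l_0,\dots,l_r\}$, which proves the formula.

If $\tau(K_1)>0$ and $s=\tau(K_2)-1$, then $l_1=1$, so $d(M_{2s}(K_1,K_2))<0$.
By Theorem~\ref{main} and Lemma~\ref{basic}(4), $d(M_n(K_1,K_2))$ is non-decreasing in $n$. So it is negative for all $n\le2s$.
\qed

\pf{Theorem~\ref{example}}
We have $\tau(K)=10-9=1$.
The complex of $T_{5,6}$ has corners $x_0,\dots,x_4$ at
$$(0,10),\ (1,6),\ (3,3),\ (6,1),\ (10,0),$$
and elements $b_1,\dots,b_4$ of degree $1$ at $(1,10),(3,6),(6,3),(10,1)$, with $\partial b_k=x_{k-1}+x_k$.
The complex of $\ov{T_{2,19}}$ has elements $c_0,\dots,c_9$ of degree $0$ and $y_1,\dots,y_9$ of degree $-1$. Here $c_k$ is at $(-k,k-9)$, $y_k$ is at $(-k,k-10)$, and $\partial c_k=y_k+y_{k+1}$ with $y_0=y_{10}=0$.
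In the tensor product we may let $v$ count the terms $x_k\otimes c_0$, and $h$ the terms $x_k\otimes c_9$.

Consider the chain
$$e=x_1\otimes(c_0+c_1+c_2)+b_2\otimes y_3+x_2\otimes(c_3+c_4).$$
It has $v(e)=1$ and $h(e)=0$, and it is supported in $\{i\le1,\ j\le-1\}$.
Its boundary is $x_2\otimes y_5$, at $(-2,-2)$.
So $f_{-1}(e)\le2$ and $f_{-1}(\partial e)=-3$, and Lemma~\ref{chain} gives $a_{-1}(K,5)\le2$.
The reflection of $e$ in the diagonal has the same boundary, and the sum of the two is a generator supported in $\{i,j\le1\}$.
So $V_1(K)\le V_0(K)\le1$, and $a_0(K,r)\le2$ for all $r$.

Apply Theorem~\ref{even} with $K_1=K_2=K$ and $s=0$.
If $a_{-1}(K,5)$ is even, then $m_5\le u_5\le-1$.
If it is odd, then $u_5=-2$ and $m_5\le u_5+1=-1$ by (\ref{tie}).
For $r\ge6$ we have $l_r\le-1$ and $m_r\le\max\{m_{r-1},l_r\}$.
Hence $m_\infty\le-1$, and $d(M_0(K,K))\ge2$.
\qed

\end{document}
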